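# Sharp bounds for coreset density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner, Liu and Rigollet found, up to constants, the minimax risk of estimating a Hölder density from $m$ selected observations out of $n$. We determine this risk up to a factor $1+o(1)$ outside one critical window of $m$, and up to $2+o(1)$ inside it. We also close both of their gaps for coreset kernel density estimators (KDEs). To be minimax, a weighted KDE needs exactly order $n^{d/(2\beta+d)}$ points, and an equally weighted KDE needs exactly order $n^{(\beta+d)/(2\beta+d)}$. The second result proves their conjecture, in every dimension and for every square-integrable kernel.

## 1. Setting and results

Let $Q=[-\frac12,\frac12]^d$, $\beta>0$, $p=\lceil\beta\rceil-1$ and $\gamma=\beta-p$. Put
$$[f]=\max_{|\mathbf a|=p}\ \sup_{x\ne y\in\mathbb R^d}\frac{|D^{\mathbf a}f(x)-D^{\mathbf a}f(y)|}{|x-y|^\gamma}.$$
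Let $\mathcal P$ be the set of densities supported in $Q$ with $[f]\le L$. We assume that some such density has $[f]<L$, since otherwise $\mathcal P$ can be empty or a single point.

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and $H(\mathcal F,\varepsilon)$ for the logarithm of the least number of $L^2$-balls of radius $\varepsilon$ covering $\mathcal F$. Constants $c,C$ depend only on $\beta,d,L$. Fourier transforms use $e^{-2\pi i\omega\cdot x}$.

We observe $X_1,\dots,X_n$ i.i.d. from $f\in\mathcal P$. The classical minimax risk is [1]
$$R_n=\inf_{\tilde f}\sup_{f\in\mathcal P}\mathbb E_f\|\tilde f-f\|\asymp r_n:=n^{-\beta/(2\beta+d)}.$$
A *coreset* is a set $S$ of at most $m$ indices, chosen from the data, possibly at random. We consider three restricted minimax risks.

- $\psi_{n,m}$: the estimator is any measurable function of the unordered set $\{X_i:i\in S\}$.
- $\psi^{\rm w}_{n,m}$: the estimator is $\sum_{i\in S}\lambda_iK(\cdot-X_i)$, with data-dependent probability weights $\lambda_i$.
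- $\psi^{\rm u}_{n,m}$: the estimator is $|S|^{-1}\sum_{i\in S}K(\cdot-X_i)$.

In the last two we also optimize over all $K\in L^2(\mathbb R^d)$. The function $K$ includes the bandwidth. It may depend on $n$ and $m$, but not on the data.

### Previous results

Turner, Liu and Rigollet [2] proved the following.

1. $\psi_{n,m}\asymp r_n+(m\log n)^{-\beta/d}$, with unmatched constants (their Theorem 1).
2. Weighted KDEs attain the rate $r_n$ with $n^{d/(2\beta+d)+\epsilon}$ points (Theorem 2). Their lower bound is $r_n+(m\log n)^{-\beta/d}$, under polynomial bounds on the kernel, bandwidth and weights (Theorem 4).
3. Equally weighted KDEs attain $r_n$ with $n^{(\beta+d)/(2\beta+d)}\operatorname{polylog}n$ points (Theorem 7, based on Phillips and Tai [3]). They matched this up to logarithms only for $d=1$ and nonnegative kernels with exponential decay in space and frequency (Theorem 6). They conjectured that $\Omega(n^{(\beta+d)/(2\beta+d)})$ points are necessary in general.

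Other work improves coresets for approximating a given KDE [4–6]. In particular, Tai [4] removes the logarithm from the sup-norm coreset bound for the Gaussian kernel, a kernel that is rate-optimal only for $\beta\le2$. I know of no improvement to the statistical lower bounds above. Lower bounds for approximation by translates of an arbitrary function on the torus are due to Maiorov [7] and to Dũng and Micchelli [8]. Their method loses a logarithm, which is the factor at issue in item 2.

### New results

**Theorem 1.** The limit $\mathsf h=\lim_{\varepsilon\to0}\varepsilon^{d/\beta}H(\mathcal P,\varepsilon)$ exists in $(0,\infty)$. Put
$$b_{n,m}=\Big(\frac{\mathsf h}{m\log(n/m)}\Big)^{\beta/d}.$$
As $n\to\infty$, uniformly over $1\le m\le n^{d/(2\beta+d)}$,
$$\max\{R_n,\ (1-o(1))b_{n,m}\}\le\psi_{n,m}\le R_n+(1+o(1))b_{n,m}.$$
Hence, with $m^*=n^{d/(2\beta+d)}/\log n$, we have $\psi_{n,m}\sim b_{n,m}$ if $m/m^*\to0$, and $\psi_{n,m}\sim R_n$ if $m/m^*\to\infty$.

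**Theorem 2.** For all $1\le m\le n$,
$$\psi^{\rm w}_{n,m}\asymp r_n+m^{-\beta/d}.$$
The lower bound holds even with arbitrary real weights and arbitrary centres in $\mathbb R^d$.

**Theorem 3.** For all $1\le m\le n$,
$$\psi^{\rm u}_{n,m}\asymp r_n+m^{-\beta/(\beta+d)}.$$

Theorem 2 improves both bounds in item 2. It shows that no kernel achieves the $\log n$ saving available to general decoders. Theorem 3 proves the conjecture in item 3. Both KDE upper bounds use polynomially many arithmetic operations.

We do not evaluate $\mathsf h$ in closed form, and for $m\asymp m^*$ Theorem 1 leaves a factor of at most $2+o(1)$.

### Fixed objects

Let $\phi$ be a smooth density supported in $(2d)^{-1}Q$, and put $\phi_t=t^{-d}\phi(\cdot/t)$. Then $|\hat\phi|\ge\frac12$ on $Q$.

Take a density on $Q$ with seminorm below $L$, shrink it slightly and mollify it. This gives a smooth density $f_0$ with $[f_0]<L$, supported in $\rho Q$ for some $\rho<1$. Mixing in a small multiple of a smooth density gives a smooth $f_1\in\mathcal P$ with $[f_1]<L$ that is positive on the interior of $Q$.

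Finally, fix a closed cube $U$ in the interior of $Q$ on which $x_1>\rho/2$.

## 2. Upper bounds in Theorems 2 and 3

As in [2], take a real kernel $\kappa$ whose Fourier transform is smooth, supported in $[-1,1]^d$, and equal to $1$ near $0$. For an integer $q\ge1$ put $h=2\pi ed/q$ and $K=h^{-d}\kappa(\cdot/h)$. Then $\|K\|\le Cq^{d/2}$.

All moments of $\kappa$ of positive degree vanish. The order-$p$ Taylor remainder of $f(x-y)$ about $x$ is at most $C|y|^\beta$, and it vanishes unless $x\in Q\cup(Q+y)$. So $\|K*f-f\|\le Cq^{-\beta}$. Adding the variance, the empirical measure $P_n$ satisfies
$$\mathbb E_f\|K*P_n-f\|\le C\big(q^{-\beta}+\sqrt{q^d/n}\big).\tag{1}$$

Suppose that a probability measure $\mu$ on $Q$ has the same moments of total degree less than $q$ as $P_n$. For $x\in Q$ and $\omega\in\operatorname{supp}\hat K$ we have $|2\pi\omega\cdot x|\le q/(2e)$. Taylor's formula gives $|\hat\mu(\omega)-\hat P_n(\omega)|\le2(q/2e)^q/q!\le2^{1-q}$. Hence
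$$\|K*(\mu-P_n)\|\le2^{1-q}\|K\|\le Cq^{-\beta}.\tag{2}$$
For $\mu=\sum_i\lambda_i\delta_{X_i}$, moment matching consists of at most $q^d$ linear equations, including $\sum\lambda_i=1$.

**Weighted case.** Take $q=\lfloor\min(m^{1/d},n^{1/(2\beta+d)})\rfloor$. A vertex of the polytope of nonnegative solutions has at most $q^d\le m$ nonzero coordinates. By (1) and (2), the risk is at most $Cq^{-\beta}$, as required.

**Equal weights.** We use the rounding idea of Beck and Fiala [9] and of the cube method [10]. Take $q=\lfloor\min(m^{1/(\beta+d)},n^{1/(2\beta+d)})\rfloor$. Consider the polytope of $w\in[0,1]^n$ for which $\lambda=w/m$ solves the equations. It contains $(m/n,\dots,m/n)$. A vertex $w$ has at most $q^d$ fractional coordinates, and $\sum w_i=m$.

While there is a fractional coordinate, there are two, say $i$ and $j$. Move along $\pm(e_i-e_j)$ until one of them reaches $0$ or $1$, choosing the sign at random so that the step has mean zero. After at most $q^d$ steps we reach the indicator of a set $S$ of size $m$.

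During this process, $\sum_iw_iK(\cdot-X_i)$ is an $L^2$-valued martingale with increments of norm at most $2\|K\|$. Rounding therefore adds at most $2q^{d/2}\|K\|/m\le Cq^d/m\le Cq^{-\beta}$ to the risk. With (1) and (2), this proves the upper bound.

In both cases a vertex can be found from the constant solution by at most $n$ Gaussian eliminations. ∎

## 3. The lower bound in Theorem 2

Both KDE risks are at least $R_n\ge cr_n$, so only the terms in $m$ need proof.

### Sparse exponential sums

Let $\Lambda=\{0,\dots,N-1\}^d$ and
$$\mathcal E_s=\Big\{\Big(\sum_{j=1}^sc_jz_j^k\Big)_{k\in\Lambda}:\ c_j\in\mathbb C,\ z_j\in\mathbb C^d\Big\}.$$
The next lemma uses the tensor-moment method described by Harrow [11]. Exploiting the symmetry among the $s$ summands gives $\log(eN^d/s)$ in place of $\log N$.

**Lemma 4.** Let $J:\mathbb C^Z\to\mathbb C^\Lambda$ be a linear isometry, $M$ a linear map on $\mathbb C^\Lambda$, $W$ a subspace, and $1\le s\le N^d$. For uniform $\sigma\in\{\pm1\}^Z$,
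$$\mathbb E\operatorname{dist}(J\sigma,\ M\mathcal E_s+W)^2\ge|Z|-\dim W-Cs\log(eN^d/s).$$

*Proof.* Let $D_t$ be the dimension of the span of $\{y^{\otimes t}:y\in\mathcal E_s\}$. Since row rank equals column rank, $D_t$ is also the dimension of the span of the degree-$t$ monomials in the $y_k$, viewed as polynomials in $(c_j,z_j)_{j\le s}$.

These polynomials are invariant under permutations of $j$. They involve only monomials $\prod_jc_j^{t_j}z_j^{\mathbf a_j}$ with $\sum t_j=t$ and $\mathbf a_j\in\{0,\dots,t_j(N-1)\}^d$. So $D_t$ is at most the number of orbits of such monomials.

An orbit is a multiset of at most $s$ pairs $(r,\mathbf a)$ with $r\ge1$, whose first entries sum to $t$. For each $r$ there are at most $(rN)^d$ choices of $\mathbf a$. Put $u=s/N^d\le1$ and give the pair $(r,\mathbf a)$ weight $u2^{-r}$. Summing the product of weights over all multisets gives
$$D_t\,u^s2^{-t}\le\prod_{r\ge1}(1-u2^{-r})^{-(rN)^d}\le\exp\Big(2s\sum_{r\ge1}r^d2^{-r}\Big)=:e^{C_1s}.$$
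For $t=\lceil s\log(e^{C_1}N^d/s)\rceil$ we get $D_t\le(2e)^t$.

Let $P$ be the projection onto $W^\perp$, and put $V=PM\mathcal E_s$. Define
$$\omega(x)=\sup\{|\langle Jx,y\rangle|:y\in V,\ |y|\le1\}.$$
Let $\Pi$ be the projection onto the span of $\{y^{\otimes t}:y\in V\}$. Its rank is at most $D_t$, and $\omega(x)^{2t}\le|\Pi(Jx)^{\otimes t}|^2$.

Let $\xi$ be a standard complex Gaussian vector in $\mathbb C^Z$. By Wick's formula, $\mathbb E\,\xi^{\otimes t}(\xi^{\otimes t})^*$ is the sum of the $t!$ permutation operators, so its norm is at most $t!$. Therefore
$$\mathbb E\,\omega(\xi)^2\le(t!\,D_t)^{1/t}\le2et.$$
Take $\sigma=\operatorname{sign}\operatorname{Re}\xi$. Then $\sigma=\sqrt\pi\,\mathbb E[\xi\mid\sigma]$, and Jensen's inequality gives $\mathbb E\,\omega(\sigma)^2\le2\pi et$.

The set $V$ is closed under complex scaling, so the squared distance in the lemma equals $|PJ\sigma|^2-\omega(\sigma)^2$. Finally, $\mathbb E|PJ\sigma|^2=\operatorname{tr}(PJJ^*)\ge|Z|-\dim W$. ∎

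### Test densities

Let $Z$ be the set of $z\in N^{-1}\mathbb Z^d$ with $z+N^{-1}Q\subset\rho Q\cup U$. As $N\to\infty$,
$$|Z|=(\rho^d+|U|+o(1))N^d.$$
For $\sigma\in\{\pm1\}^Z$ put
$$g_\sigma=aN^{-\beta}\sum_{z\in Z}\sigma_z\,\phi(N(\cdot-z)),\qquad f_\sigma=(1-t_\sigma)f_0+g_{\mathbf 1}+g_\sigma,$$
where $\mathbf 1$ is the all-ones vector and $t_\sigma=\int(g_{\mathbf 1}+g_\sigma)\le2aN^{-\beta}$.

We have $g_{\mathbf 1}+g_\sigma\ge0$ and $[g_{\mathbf 1}+g_\sigma]\le Ca$. Fix $a>0$ small enough that every $f_\sigma$ lies in $\mathcal P$. Then $\operatorname{supp}f_\sigma\subset\rho Q\cup U$ and $\|f_\sigma-f_0\|\le CN^{-\beta}$.

For $\theta\in\Theta=[-N/2,1-N/2)^d$ and $F\in L^2$, define $T_\theta F\in\mathbb C^\Lambda$ by
$$(T_\theta F)_k=\frac{N^{\beta+d/2}\,\hat F(k+\theta)}{a\,\hat\phi((k+\theta)/N)}.$$
The sets $k+\Theta$ tile $NQ$, so Plancherel's theorem gives
$$\int_\Theta|T_\theta F|^2\,d\theta\le CN^{2\beta+d}\|F\|^2.\tag{3}$$
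Also $(T_\theta g_\sigma)_k=N^{-d/2}\sum_z\sigma_ze^{-2\pi i(k+\theta)\cdot z}$. The points of $Z$ are distinct modulo $\mathbb Z^d$. By discrete Fourier orthogonality, $T_\theta g_\sigma=J_\theta\sigma$ for a linear isometry $J_\theta$.

**Lemma 5.** Let $K\in L^2$ and $1\le s\le N^d$. For each $\sigma$ let $F_\sigma=K*\tau_\sigma+G_\sigma$, where $\tau_\sigma$ is a linear combination of at most $s$ point masses and $G_\sigma\in L^2$. Suppose that subspaces $W_\theta$, independent of $\sigma$, satisfy
$$\operatorname{dist}(T_\theta G_\sigma,W_\theta)\le1,\qquad\dim W_\theta\le w(\theta),$$
with $w$ measurable. Then
$$CN^{2\beta+d}\max_\sigma\|F_\sigma-f_\sigma\|^2\ge|Z|-\int_\Theta w-4-Cs\log(eN^d/s).$$

*Proof.* We have $T_\theta(K*\tau_\sigma)\in M_\theta\mathcal E_s$, where $M_\theta=\operatorname{diag}(T_\theta K)$. Enlarge $W_\theta$ to $W'_\theta$ by adding $T_\theta f_0$ and $T_\theta g_{\mathbf 1}$. Then
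$$\operatorname{dist}(J_\theta\sigma,\ M_\theta\mathcal E_s+W'_\theta)^2\le2|T_\theta(F_\sigma-f_\sigma)|^2+2.$$
Average over $\sigma$, apply Lemma 4, and integrate using (3). ∎

**End of the proof of Theorem 2.** Take $G_\sigma=0$, $W_\theta=\{0\}$, $s=m$ and $N=\lceil(Am)^{1/d}\rceil$. If the constant $A$ is large, the right side in Lemma 5 is at least $cN^d$. So, for every $K$, some $f_\sigma$ is at distance at least $cN^{-\beta}\asymp m^{-\beta/d}$ from every linear combination of $m$ translates of $K$. ∎

## 4. The lower bound in Theorem 3

Call a measure *admissible* for $f$ if it is the empirical measure of at most $m$ points of $\operatorname{supp}f$. Its atoms have mass at least $1/m$. Under $f$, the empirical measure of a coreset is almost surely admissible. So it suffices to show that, for every $K\in L^2$, some $f\in\mathcal P$ has $\|K*\mu-f\|\ge cm^{-\beta/(\beta+d)}$ for all admissible $\mu$.

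The idea is that few atoms can lie in $U$, while the atoms in $\rho Q$, however numerous, supply only about $\rho^dN^d$ dimensions.

Fix $\eta=\min\{1-\rho,\ |U|/(4d+2)\}$. Let $N=\lceil(Am)^{1/(\beta+d)}\rceil$, where $A$ is a large constant chosen last. In particular, $N$ is large. Suppose that $\mu_0$ and $\mu_\sigma$ are admissible for $f_0$ and $f_\sigma$, and that for some $\varepsilon\le N^{-\beta}$,
$$\|K*\mu_0-f_0\|\le\varepsilon,\qquad\|K*\mu_\sigma-f_\sigma\|\le\varepsilon\quad\text{for all }\sigma.$$
We show that $\varepsilon\ge cN^{-\beta}$.

**Step 1: few atoms lie in $U$.** Convolution is commutative, so
$$f_0*(\mu_\sigma-\mu_0)=(f_0-K*\mu_0)*\mu_\sigma+(K*\mu_\sigma-f_0)*\mu_0.$$
The right side has $L^2$ norm at most $CN^{-\beta}$. The left side is supported in $2Q$, so its $L^1$ norm is also at most $CN^{-\beta}$.

Put $b=\max\{x_1:x\in\operatorname{supp}f_0\}$ and $\Delta=\min_{x\in U}x_1-b>0$. On the half-space $\{x_1>2b\}$, the function $f_0*\mu_0$ vanishes, whereas $f_0*\mu_\sigma$ has mass at least $\mu_\sigma(U)\int_{x_1>b-\Delta}f_0$. The last integral is a positive constant, so $\mu_\sigma(U)\le CN^{-\beta}$.

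Hence $\tau_\sigma:=\mu_\sigma|_U$ has at most $s:=\lceil CN^d/A\rceil$ atoms, with $C$ independent of $A$. The remainder $\nu_\sigma=\mu_\sigma-\tau_\sigma$ is supported in $\rho Q$.

**Step 2: $\hat K$ is polynomially bounded on most of $NQ$.** For a unit vector $v$, let $b_v$ be the maximum of $v\cdot x$ on $\operatorname{supp}\mu_0$, and put
$$G(z)=\int e^{2\pi iz(b_v-v\cdot x)}\,d\mu_0(x).$$
On the upper half-plane, $G$ is analytic and $|G|\le1$. For real $r$ we have $|G(r)|=|\hat\mu_0(rv)|$. With $R=\sqrt d\,N$, the extreme atom and positivity give $G(iR)\ge1/m$. The Poisson–Jensen inequality yields
$$\frac1{2\pi R}\int_0^R\log\frac1{|G(r)|}\,dr\le\frac1\pi\int_{\mathbb R}\frac{R}{R^2+r^2}\log\frac1{|G(r)|}\,dr\le\log m.$$
Integrating in polar coordinates, we get $\int_{NQ}\log(1/|\hat\mu_0|)\le CN^d\log N$.

For a large constant $\ell$, it follows that $|\hat\mu_0|\ge N^{-\ell}$ on $NQ$ outside a set of measure $\eta N^d/2$. Since $\|\hat K\hat\mu_0\|\le\|f_0\|+1$, we also have $|\hat K\hat\mu_0|\le1$ outside a set of measure $C$. So, for large $N$, the set
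$$E=\{\omega\in NQ:\ |\hat K(\omega)|>N^\ell\ \text{ or }\ \omega\notin(1-\eta)NQ\}$$
has measure at most $(d+1)\eta N^d$.

**Step 3: the atoms in $\rho Q$ span few dimensions.** Let $\chi$ be a Schwartz function such that $\hat\chi$ equals $1$ on $(1-\eta)Q$ and is supported in the interior of $Q$. For $\omega\in(1-\eta)NQ$, Poisson summation gives
$$e^{-2\pi i\omega\cdot x}=\sum_{z\in N^{-1}\mathbb Z^d}\chi(N(z-x))\,e^{-2\pi i\omega\cdot z}.$$
For $x\in\rho Q$, restricting the sum to $Z'=N^{-1}\mathbb Z^d\cap(\rho+\eta)Q$ changes it by $O(N^{-r})$, for any fixed $r$. Take $r=\beta+d+\ell+1$ and integrate against $\nu_\sigma$. We obtain coefficients $c_z$ such that the vector
$$T_\theta(K*\nu_\sigma)-\sum_{z\in Z'}c_z\,T_\theta K(\cdot-z)$$
has $k$-th coordinate $O(N^{-d/2-1})$ whenever $k+\theta\notin E$.

Let $W_\theta$ be spanned by the vectors $T_\theta K(\cdot-z)$, $z\in Z'$, and the coordinate vectors $e_k$ with $k+\theta\in E$. For large $N$ we have $\operatorname{dist}(T_\theta(K*\nu_\sigma),W_\theta)\le1$. The number $w(\theta)$ of spanning vectors satisfies
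$$\int_\Theta w=|Z'|+|E|\le\big(\rho^d+(2d+1)\eta+o(1)\big)N^d.$$

**Step 4.** Apply Lemma 5 with $G_\sigma=K*\nu_\sigma$ and divide by $N^d$:
$$CN^{2\beta}\varepsilon^2\ge\frac{|U|}2-o(1)-C\frac{s}{N^d}\log\frac{eN^d}{s}.$$
Here $s/N^d\le C/A+N^{-d}$. For large $A$ the right side is at least $|U|/4$, uniformly in $m$ and $K$. This proves Theorem 3. ∎

## 5. Existence of the entropy constant

Put $\alpha=d/\beta$. Write $\overline c(\mathcal F)$ and $\underline c(\mathcal F)$ for the upper and lower limits of $\varepsilon^\alpha H(\mathcal F,\varepsilon)$ as $\varepsilon\to0$.

By the Kolmogorov–Tikhomirov theorem [12], a bounded subset of the Hölder space of any order $\beta'>0$ on a cube has sup-norm entropy $O(\varepsilon^{-d/\beta'})$. Subtracting Taylor polynomials and rescaling each cube gives the following form.

**(KT)** Let $\mathcal F$ be bounded in $C^p$, with $[f]\le3L$ for all $f\in\mathcal F$. Let $E$ be a finite union of non-overlapping cubes. Then the sup-norm $\varepsilon$-entropy of $\mathcal F|_E$ is at most $(C|E|+o(1))\varepsilon^{-\alpha}$.

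In particular, $\overline c(\mathcal P)<\infty$. The Varshamov–Gilbert bound [1], applied to the signs in $U$, gives $e^{cN^d}$ densities $f_\sigma$ at mutual distance at least $cN^{-\beta}$. So $\underline c(\mathcal P)>0$. It remains to prove $\overline c(\mathcal P)\le\underline c(\mathcal P)$. We cut functions into pieces and reassemble small copies of the pieces inside $\mathcal P$.

### Cutting and reassembling

Fix a small $\delta$ with $1/\delta\in\mathbb N$. Fix a smooth cutoff $0\le\zeta\le1$ that equals $1$ on $(1-\delta)Q$ and is supported in the interior of $Q$. Split $Q$ into $k^d$ equal cells $Q_i$. Let $\zeta_i$ and $Q_i'$ be the rescaled copies of $\zeta$ and $(1-\delta)Q$ in $Q_i$. Constants $C$ do not depend on $\delta$ or $k$.

Given classes $\mathcal U_i$, $i\in I$, of functions supported in $Q_i$, a *$q$-mosaic* is built as follows. Split each $Q_i$, $i\in I$, into $q^d$ equal tiles. On each tile place a translate of $q^{-\beta}u(q\,\cdot)$, where $u\in\mathcal U_i$ may vary from tile to tile.

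**Lemma 6.** For every large $k$ there exist:

- a smooth density $F$ supported in $Q$;
- a class $\mathcal N\subset\mathcal P$ with $\overline c(\mathcal N)=\overline c(\mathcal P)$;
- a set $I$ of cells that avoid $\partial Q$ and have total volume at least $1-2\delta$;
- classes $\mathcal U_i$, $i\in I$, of functions supported in $\operatorname{supp}\zeta_i$ with $[u]\le3L$.

They have these two properties.

(a) On $G=\bigcup_{i\in I}Q_i'$, each $f\in\mathcal N$ equals $\sum_iu_i+v$. Here $u_i\in\mathcal U_i$, and $v$ lies in a fixed class $\mathcal V\subset L^2(G)$ with $\overline c(\mathcal V)=0$.

(b) For all large $q$, every $q$-mosaic $w$ satisfies $[F+w]\le L+C\delta$.

*Proof for $\beta\notin\mathbb N$.* Take $F=f_1$, $\mathcal N=\mathcal P$, and all cells that avoid $\partial Q$. For small $\ell>0$ define
$$\bar f=\delta\sum_{j=1}^{1/\delta}f*\phi_{2^{-j}\ell}.$$
Let $g$ be a derivative of $f$ of order $p$. Then $\|g-g*\phi_t\|_\infty\le Ct^\gamma$ and $\|\nabla(g*\phi_t)\|_\infty\le Ct^{\gamma-1}$. So an increment of $g-g*\phi_t$ over distance $r$ is at most
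$$r^\gamma\big(L+C\min\{(t/r)^\gamma,(r/t)^{1-\gamma}\}\big).$$
Since $0<\gamma<1$, these minima have bounded sum over $t=2^{-j}\ell$. Hence $[f-\bar f]\le L+C\delta$. Also $\|f-\bar f\|_{C^p}\le C\ell^\gamma$.

Put $\mathcal U_i=\{\zeta_i(f-\bar f):f\in\mathcal P\}$, and let $\Delta>0$ be the distance from $\operatorname{supp}\zeta_i$ to $\partial Q_i$. By the Leibniz rule, $[\zeta_iu]\le[u]+C_{\delta,k}\|u\|_{C^p}$ for any $u$. We may therefore fix $\ell$ so that every $u\in\mathcal U_i$ satisfies
$$[u]\le L+C\delta,\qquad2\|u\|_{C^p}\le L\Delta^\gamma.$$
The functions $\bar f$ form a bounded set in every $C^r$, which gives (a).

Let $w$ be a mosaic. If $x$ and $y$ lie in the supports of different tiles, then $|x-y|\ge\Delta/q$, and the order-$p$ derivatives of $w$ at $x$ and $y$ differ by at most $L(\Delta/q)^\gamma$. Otherwise at most one tile contributes at these two points. Thus $[w]\le L+C\delta$.

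As $F$ is smooth, its Hölder quotients are at most $\delta$ at distances below some $r_0$. Those of $w$ are at most $\delta$ at distances above $r_0$ once $q$ is large. This gives (b).

*Proof for $\beta\in\mathbb N$.* Now $[f]=\operatorname{ess\,sup}|\nabla^\beta f|_*$, for the norm $|\nabla^\beta f|_*=\max_{|\mathbf a|=p}|\nabla D^{\mathbf a}f|$.

The class $\mathcal P$ is compact in $C^p$, and $\overline c$ of a finite union is the maximum over its parts. So there is $f_*\in\mathcal P$ all of whose $C^p$-neighbourhoods $\mathcal N\subset\mathcal P$ satisfy $\overline c(\mathcal N)=\overline c(\mathcal P)$.

Shrink $f_*$ slightly and mollify it. This gives a smooth density $F$ on $Q$ with $[F]\le L+\delta$, such that $|\nabla^\beta(F-f_*)|_*\le\delta$ outside a set of measure $\delta/2$.

By Rademacher's theorem, at almost every $x$ the function $f_*$ has a Taylor polynomial $P_x$ of degree $\beta$. It satisfies $\nabla^\beta P_x=\nabla^\beta f_*(x)$ and
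$$|\nabla^j(f_*-P_x)(y)|=o(|y-x|^{\beta-j}),\qquad0\le j\le p.$$
By Egorov's theorem, there is $E\subset Q$ with $|E|\ge1-\delta$ on which these estimates are uniform, $|\nabla^\beta f_*|_*\le L$, and $|\nabla^\beta(F-f_*)|_*\le\delta$.

Let $I$ consist of the cells that meet $E$ and avoid $\partial Q$. Choose $x_i\in E\cap Q_i$, and put $P_i=P_{x_i}$ and $A_i=\nabla^\beta P_i$. For large $k$ we have $|\nabla^\beta F-A_i|_*\le2\delta$ on $Q_i$. For $f\in\mathcal P$, the Leibniz rule gives
$$A_i+\nabla^\beta\big(\zeta_i(f-P_i)\big)=(1-\zeta_i)A_i+\zeta_i\nabla^\beta f+\mathrm{Err},\tag{4}$$
$$|\mathrm{Err}|_*\le C_\delta\sum_{j\le p}k^{\beta-j}\sup_{Q_i}|\nabla^j(f-P_i)|.$$
For $f=f_*$ and large $k$, this bound is below $\delta$ for every $i$. It stays below $\delta$ on some $C^p$-neighbourhood $\mathcal N$ of $f_*$.

Put $\mathcal U_i=\{\zeta_i(f-P_i):f\in\mathcal N\}$. Then (a) holds with the single function $v=\sum P_i1_{Q_i'}$. By convexity, (4) has norm at most $L+\delta$, so $[u]\le2L+\delta$ on $\mathcal U_i$. The rescaling in a mosaic preserves the values of $\nabla^\beta u$. Hence $|\nabla^\beta(F+w)|_*\le L+3\delta$ almost everywhere, which is (b). ∎

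### Comparing the two limits

We use the Lagrangian form of rate–distortion theory [13]. For $\lambda>0$ define
$$e^{-\Phi_i(\lambda)}=\inf_\pi\ \sup_{g\in L^2(Q_i)}\int e^{-\lambda\|u-g\|^2}\,d\pi(u),$$
where $\pi$ ranges over finitely supported probability measures on $\mathcal U_i$. The function $\Phi_i$ is nonnegative and nondecreasing.

**Step 1: the lower limit controls $\sum\Phi_i$.** Let $\mathcal W_q$ be the set of $q$-mosaics. Put $\vartheta=C_2\delta$ for a large constant $C_2$. For $w\in\mathcal W_q$ consider
$$(1-\vartheta)(F+w)+\Big(\vartheta-(1-\vartheta)\int w\Big)f_1.$$
This function has integral $1$. Mosaics tend uniformly to $0$ as $q\to\infty$, and they live on a fixed compact set where $f_1>0$. So for large $q$ the function is nonnegative. By (b) and $[f_1]<L$, its seminorm is at most $L$. It therefore lies in $\mathcal P$.

Discretizing the coefficient of $f_1$, we obtain, for fixed $\varepsilon$,
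$$H(\mathcal W_q,q^{-\beta}\varepsilon)\le H(\mathcal P,(1-2\vartheta)q^{-\beta}\varepsilon)+O(\log q).$$
Consecutive radii have ratio tending to $1$, and $H$ is monotone in the radius. With $c'=(1-2\vartheta)^{-\alpha}\underline c(\mathcal P)$, it follows that
$$\liminf_{q\to\infty}q^{-d}H(\mathcal W_q,q^{-\beta}\varepsilon)\le c'\varepsilon^{-\alpha}.$$

Now choose the tiles independently, using a law $\pi_i$ in cell $i$. Rescaling multiplies squared norms by $q^{-2\beta-d}$. By the exponential Markov inequality, any ball of radius $q^{-\beta}\varepsilon$ has probability at most
$$\Big(e^{\lambda\varepsilon^2}\prod_i\sup_g\int e^{-\lambda\|u-g\|^2}d\pi_i(u)\Big)^{q^d}.$$
The covering number of $\mathcal W_q$ is at least the reciprocal. Optimizing over the $\pi_i$ gives
$$\sum_i\Phi_i(\lambda)\le c'\varepsilon^{-\alpha}+\lambda\varepsilon^2\qquad\text{for all }\lambda,\varepsilon>0.\tag{5}$$

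**Step 2: codes for one cell.** Put $B=\varepsilon^{-\alpha}$ and $\lambda_\tau=\tau B/\varepsilon^2$, for $\tau\in\{\delta,2\delta,\dots,1/\delta\}$. Asymptotic notation now refers to $\varepsilon\to0$ with $\delta$ and $k$ fixed.

In an optimal cover of $\mathcal U_i$ by balls of radius $r$, some ball has $\pi$-mass at least $e^{-H(\mathcal U_i,r)}$. So $\Phi_i(\lambda)\le H(\mathcal U_i,r)+\lambda r^2$. Take $r=k^{-d/2}\varepsilon$ and use (KT). If $k$ is large in terms of $\delta$, then for small $\varepsilon$,
$$\Phi_i(\lambda_\tau)+3\le k^{-d}(C+\tau)B\le\delta\tau B.\tag{6}$$

Let $\mathcal A_i\subset\mathcal U_i$ be a $\delta k^{-d}\varepsilon$-net with $\log|\mathcal A_i|=O(B)$. Fix $\tau$ and write $\Phi=\Phi_i(\lambda_\tau)$. We cover $\mathcal A_i$ greedily. Let $\pi$ be uniform on the points not yet covered. There is a $g$ such that $Y(u)=\lambda_\tau\|u-g\|^2$ satisfies
$$\tfrac12e^{-\Phi}\le\int e^{-Y}d\pi\le e^{-\Phi-2}+\sum_{1\le j\le\Phi+3}e^{1-j}\,\pi(Y\le j).$$
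So some integer $1\le j\le\Phi+3$ has
$$\pi(Y\le j)\ge p_j:=\frac{e^{j-1-\Phi}}{4\Phi+12}.$$
Add $g$ to a list $\mathcal G_{i,\tau,j}$. Give the label $j$ to the uncovered points with $Y\le j$, declare them covered, and repeat.

Each $j$ is used at most $1+p_j^{-1}\log|\mathcal A_i|$ times. Hence
$$\log|\mathcal G_{i,\tau,j}|+j\le\Phi_i(\lambda_\tau)+O(\log B).\tag{7}$$

**Step 3: balancing the cells.** Fix $(u_i)\in\prod_i\mathcal A_i$. A choice of parameters $(\tau_i)$ determines labels $j_i$. Put
$$l=\frac1B\sum_i\log|\mathcal G_{i,\tau_i,j_i}|,\qquad D=\sum_i\frac{j_i}{\tau_iB}.$$
Then $\sum u_i$ is within $\sqrt D\,\varepsilon$ of the set $\sum_i\mathcal G_{i,\tau_i,j_i}$, which has at most $e^{lB}$ elements. By (6), each term of $D$ lies in $[0,\delta]$. If all $\tau_i\in\{\tau,\tau+\delta\}$, then (5) and (7) give
$$l\le c'+\delta+\tau(1-D)+o(1).\tag{8}$$

Start with all $\tau_i=\delta$. Raise them by $\delta$, one at a time and cyclically, until all equal $1/\delta$. Inequality (8) applies at every stage, and each move changes $D$ by at most $\delta$.

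If $D\le1$ at the start, then $l\le c'+2\delta+o(1)$ there. Otherwise take the last stage with $D\ge1$. At that stage $l\le c'+\delta+o(1)$. If it is not the final stage, then $D\le1+\delta$. If it is the final stage, then (8) with $\tau=1/\delta$ and $l\ge0$ gives $D\le1+C\delta$.

So, for small $\varepsilon$, some stage has $l\le c'+3\delta$ and $D\le1+C\delta$. There are only $e^{o(B)}$ vectors $(\tau_i,j_i)_i$. Take the union of the corresponding sets over those vectors with $l\le c'+3\delta$. This shows that
$$H\Big(\sum_i\mathcal U_i,\ (1+C\delta)\varepsilon\Big)\le(c'+3\delta+o(1))B.$$

**Step 4: conclusion.** On $G$, cover $\mathcal N$ using (a), the cover just built, and a $\delta\varepsilon$-cover of $\mathcal V$. Up to boundaries, $Q\setminus G$ is a finite union of cubes of total volume at most $C\delta$. There use (KT) with accuracy $\varepsilon$. Adding the squared errors on the two sets gives
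$$H(\mathcal N,(1+C\delta)\varepsilon)\le(c'+C\delta+o(1))B.$$
Hence $\overline c(\mathcal P)=\overline c(\mathcal N)\le\underline c(\mathcal P)+C\delta$. Letting $\delta\to0$ proves that $\mathsf h$ exists. ∎

## 6. The risk bounds in Theorem 1

Put $B=m\log(n/m)$ and $b=b_{n,m}$. Uniformly in the stated range, $B\to\infty$ and $m\log\log n=o(B)$.

**Upper bound.** We refine the encoding of [2]. Let $T=\lfloor n/(m\log^2n)\rfloor$, so that $\log T^m=(1-o(1))B$. By Section 5, $\mathcal P$ is covered by $T^m$ balls of radius $(1+o(1))b$. Index their centres by $\{1,\dots,T\}^m$.

Split $Q$ into equal cubes on which every $f\in\mathcal P$ oscillates by at most $\frac12$. Cut each cube into $mT$ equal slabs, and colour the slabs by the pairs $(j,t)$ with $j\le m$ and $t\le T$. Each colour has probability at least $1/(2mT)$. So every colour appears in the sample, except with probability at most $ne^{-(\log n)^2/2}=o(b)$.

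Take a full-sample estimator with maximal risk $R_n+o(b)$. Project it onto the closed convex set $\mathcal P$, which does not increase its error. Find the nearest centre, with index $(t_1,\dots,t_m)$. For each $j$, retain one observation of colour $(j,t_j)$. The decoder reads the index from the unordered coreset and outputs that centre.

If a colour is missing, retain any $m$ points, and let the decoder output a default centre on invalid input. The loss is always bounded, so the risk is at most $R_n+(1+o(1))b$.

**Lower bound.** Clearly $\psi_{n,m}\ge R_n$. Fix $\delta\in(0,1)$ and put $\varepsilon=(1-\delta)b$. Suppose that a coreset scheme with decoder $\mathcal D$ has maximal risk at most $(1-\delta)^2\varepsilon$. Let $\mathcal B_f$ be the ball of radius $(1-\delta)\varepsilon$ about $f$. By Markov's inequality, the output lies in $\mathcal B_f$ with $\mathbb P_f$-probability at least $\delta$.

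Let $M=\sup_{f\in\mathcal P}\|f\|_\infty\ge1$. A union bound over the possible index sets, as in [2], gives
$$\delta\le\sum_{j\le m}\binom njM^j\operatorname{Leb}\{x\in Q^j:\mathcal D(x)\in\mathcal B_f\}=\Sigma\,\nu(\mathcal B_f).$$
Here $\Sigma=\sum_{j\le m}\binom njM^j\le(eMn/m)^m$, and $\nu$ is a probability measure on $L^2$ that does not depend on $f$.

Take a $\delta\varepsilon$-net inside $\mathcal P$ with at most $e^{C_\delta B}$ points. Draw $\lceil(C_\delta B+1)\Sigma/\delta\rceil$ independent elements from $\nu$. With positive probability they meet $\mathcal B_f$ for every net point $f$. They then form an $\varepsilon$-cover of $\mathcal P$, so
$$H(\mathcal P,\varepsilon)\le B+m\log(eM)+O_\delta(\log B)=(1+o(1))B.$$
But Section 5 gives $H(\mathcal P,\varepsilon)=((1-\delta)^{-d/\beta}+o(1))B$, a contradiction for large $n$. Hence $\psi_{n,m}\ge(1-\delta)^3b$ for large $n$, uniformly in $m$.

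Finally, in the stated range $b/r_n\asymp(m/m^*)^{-\beta/d}$. The two asymptotic equivalences follow, using monotonicity in $m$ when $m>n^{d/(2\beta+d)}$. ∎
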